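\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Characteristic polynomials in real elliptic and chiral ensembles with non-Gaussian entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-$N$ average of any number of conjugate pairs of characteristic polynomials for real, partly symmetric random matrices with a general entry distribution, and for the corresponding chiral two-matrix model. It equals the Gaussian average times an explicit factor, which depends on the entries only through their second and fourth cumulants. The result is uniform in the asymmetry parameter and in the spectral arguments on compact sets. It therefore covers the bulk, the edge, the exterior and the chiral origin, at all separations, from maximal asymmetry to symmetric matrices. For a fixed distribution we assume only the moments that occur in the average itself.
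\end{abstract}

\section{Introduction}

Averages of characteristic polynomials are among the basic objects of Random Matrix Theory. For real asymmetric Gaussian matrices they generate the kernel of the complex eigenvalue correlations. Akemann, Phillips and Sommers \cite{APS} computed the average of two such polynomials for the elliptic real Ginibre ensemble and for a chiral two-matrix model, which they later solved in \cite{APS2}. Longer Gaussian products are Pfaffians of these kernels \cite{AKP}, and asymptotics in the real bulk are given in \cite{TZ,SS,Kiv}.

Without the Gaussian weight there is no eigenvalue representation. Two polynomials were treated for Wigner and sample covariance matrices by G\"otze and K\"osters \cite{GK,Kos}, and any even number in the complex Hermitian case by Shcherbina \cite{Shch}. For asymmetric matrices the closest results concern independent, identically distributed entries, that is, maximal asymmetry. Afanasiev \cite{Af} found a fourth-cumulant factor when all arguments lie within $O(N^{-1/2})$ of one point. Cipolloni and Landon \cite{CL} treated mesoscopically separated points, even with fractional powers, for entries with all moments finite.

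In this paper we extend both results of \cite{APS} to any number of pairs and to general entries. A single asymptotic formula holds for every degree of asymmetry and every bounded configuration of arguments. For two polynomials we also obtain exact formulas at finite $N$. No saddle point integral is evaluated. We use Ward identities instead, and select their relevant solution by a maximum argument and by positivity.

The ensembles and results are given in section \ref{role}. Section \ref{reduction} reduces the problem to a Gaussian one, and section \ref{tools} supplies the tools for it. Strong and weak asymmetry are treated in sections \ref{strong} and \ref{weak}, and we conclude in section \ref{concs}.

\section{The r\^ole of the fourth cumulants}\label{role}

Let $x,y,\xi$ be real centred random variables. Here $x$ and $y$ have variance $1$ and covariance $\tau\in[0,1]$, and $\xi$ has variance $1+\tau+\delta$. We write $\kappa_{pq}$ for the joint cumulant of $p$ copies of $x$ and $q$ copies of $y$, and put
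\[
\alpha=\sqrt{(1+\tau)/2},\qquad \beta=\sqrt{(1-\tau)/2}.
\]

In the \emph{elliptic ensemble} the matrix $J$ has index set $I=I_1=\{1,\dots,N\}$. The pairs $\sqrt N(J_{ij},J_{ji})$, $i<j$, are copies of $(x,y)$, the $\sqrt NJ_{ii}$ are copies of $\xi$, and all these copies are independent. We set $\chi=1$, $\nu=0$ and $D(z)=\det(z-J)$.

In the \emph{chiral ensemble} $I=I_1\sqcup I_2$ with $|I_1|=N$ and $|I_2|=N+\nu$. The pairs $\sqrt N(J_{ij},J_{ji})$ with $i\in I_1$, $j\in I_2$ are independent copies of $(x,y)$, and the two diagonal blocks vanish. We set $\chi=2$, $\delta=0$ and $D(z)=z^{-\nu}\det(z-J)$, an even polynomial.

The average is denoted by $\E_*$. The symbol $\E$ is kept for Gaussian entries with the same $\tau$ and with $\delta=0$. These are the ensembles of \cite{APS}, whose chiral parameter $\mu$ is given by $\tau=(1-\mu^2)/(1+\mu^2)$. The results of that paper for $\E\det(\la-\sqrt NJ)\det(\ga-\sqrt NJ)$ are
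\begin{align}
\cF_N&=N!\sum_{l=0}^N\tau^l\sum_{j=0}^l\frac{1}{2^jj!}
H_j\Big(\frac{\la}{\sqrt{2\tau}}\Big)H_j\Big(\frac{\ga}{\sqrt{2\tau}}\Big),\label{APS1}\\
\cF_N^{ch}&=N!\,(N+\nu)!\,(\la\ga)^\nu\sum_{l=0}^N\tau^{2l}\sum_{j=0}^l\frac{j!}{(j+\nu)!}
L_j^\nu\Big(\frac{\la^2}{\tau}\Big)L_j^\nu\Big(\frac{\ga^2}{\tau}\Big).\label{APS2}
\end{align}

We study $|\Psi|^2$ for the product $\Psi=\Psi_z=\prod_{a=1}^kD(z_a)$. In both ensembles the limiting spectrum is the ellipse $\cE=\{\bar g+\tau g:|g|\le1\}$. Define $g=g(z)$ by
\[
z=\bar g+\tau g\quad(z\in\cE),\qquad z=g^{-1}+\tau g,\ \ |g|<1\quad(z\notin\cE),
\]
taking $g=z/2$ if $\tau=1$ and $z\in\cE$. Put $\rho=1-zg+\tau g^2$, which is $1-|g|^2$ on $\cE$ and $0$ elsewhere, and $b=\rho+|g|^2$. A subscript $a$ means evaluation at $z_a$. With square brackets extracting coefficients, let
\begin{align}
\Phi={}&\frac{\chi}{2}\sum_{p+q=4}\kappa_{pq}\,[X^pY^q]\prod_{a=1}^k
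\Big(1+\rho_a(X^2+Y^2)-2\re(g_a^2)XY+b_a^2X^2Y^2\Big)\nonumber\\
&+\delta\,[X^2]\prod_{a=1}^k\Big(1-2\re(g_a)X+b_aX^2\Big).\label{Phi}
\end{align}
For $k=1$ only $\kappa_{22}$ occurs. We use either of two moment conditions:
\begin{itemize}
\item[(M1)] $\tau\le1-1/K$ and $\E_*(1+x^2)^k(1+y^2)^k\le K$;
\item[(M2)] $\tau\in[0,1]$ is arbitrary, $x=\alpha s+\beta s'$ and $y=\alpha s-\beta s'$, where $s,s'$ are centred, uncorrelated and of variance $1$, and $\E_*(s^{4k}+s'^{4k})\le K$.
\end{itemize}

\begin{theorem}\label{main}
Fix $k$, $\nu$ and $K$. In both ensembles, as $N\to\infty$,
\begin{equation}\label{result}
\E_*\prod_{a=1}^k|D(z_a)|^2=\big(e^{\Phi}+o(1)\big)\;\E\prod_{a=1}^k|D(z_a)|^2 .
\end{equation}
This holds uniformly over all complex $z_a$ with $|z_a|\le K$, and over all $\tau$ and entry distributions that satisfy $\E_*\xi^{2k}\le K$ and one of (M1), (M2).
\end{theorem}

In particular \eqref{result} holds for every fixed distribution for which $\xi^{2k}$ and $x^py^q$, $p,q\le2k$, are integrable: use (M1) if $\tau<1$ and (M2) if $\tau=1$. These are the moments that appear when $|\Psi|^2$ is multiplied out. For independent, identically distributed entries $\Phi=\kappa_{40}\sum_{a<a'}\rho_a\rho_{a'}$, which at coinciding points is the factor of \cite{Af}.

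The theorem also transfers local scaling limits with non-conjugate arguments. Let $z(u)\in\C^k$ and $c(u)\in\C$ be holomorphic in $u$ and depend on $N$. Suppose that $z(u)$ stays bounded and that $\Phi$ at $z(u)$ tends to a constant $\Phi_0$, locally uniformly in $u$. If
$c(u)\overline{c(u')}\,\E\,\Psi_{z(u)}\overline{\Psi_{z(u')}}$
converges locally uniformly, then the same expression with $\E_*$ converges to $e^{\Phi_0}$ times its limit. Indeed, it is a normal family in $(u,\bar u')$ by \eqref{result} and the Cauchy--Schwarz inequality, and every limit is determined by its values at $u=u'$.

The factor $e^\Phi$ comes from the following property of the Gaussian ensembles.

\begin{theorem}\label{gauss}
Let $P=\alpha P_1+\beta P_2$, where $P_1$ is real symmetric and $P_2$ is real antisymmetric. Suppose that both have bounded entries, are supported on a bounded number of indices, and have vanishing diagonal blocks in the chiral case. Then, uniformly in $\tau\in[0,1]$ and $|z_a|\le K$,
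\begin{equation}\label{shift}
\frac{\E|\Psi(J+P)|^2}{\E|\Psi(J)|^2}=\prod_{a=1}^k\det
\begin{pmatrix}1-g_aP&-\rho_aP^T\\ P&1-\bar g_aP^T\end{pmatrix}+o(1).
\end{equation}
\end{theorem}

\section{Reduction to Gaussian averages}\label{reduction}

In the Gaussian case $J=(\alpha S+\beta A)/\sqrt N$ with $S$ symmetric and $A$ antisymmetric. The nonzero $S_{ij},A_{ij}$ with $i<j$, and the nonzero $S_{ii}/\sqrt2$, are independent standard normal variables, which we call the \emph{coordinates}. We write $\|\cdot\|$ for the norm in $L^2(\E)$. The law of $J$ and the function $\Psi$ are invariant under conjugation by $\prod_pO(I_p)$. Constants $C,c$ do not depend on $N$ or $\tau$.

Let $\nabla_{ij}=N^{-1}\partial/\partial J_{ij}$, taken to be zero on the chiral diagonal blocks, and
\[
\nabla_1=\alpha(\nabla+\nabla^T),\qquad\nabla_2=\beta(\nabla-\nabla^T).
\]
These are the matrices $S/\sqrt N$ and $A/\sqrt N$ with each coordinate replaced by its derivative. Let $\Pi_p$ be the projection onto $I_p$. A \emph{word} of length $|w|=n\ge1$ is a product $w=\Pi_p\nabla_{s_1}\cdots\nabla_{s_n}$, and we put $m_w=\Tr w$. Up to sign, products and transposes of words are words or zero.

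\subsection{Grassmann representation}

Consider $m$ arguments $z_1,\dots,z_m$ and let $d=\chi m$. To each $i\in I$ attach Grassmann vectors $\psi_i,\bar\psi_i$ of length $d$. In the chiral case, for $i\in I_p$, the vector $\psi_i$ is supported on the $p$-th summand of $\C^m\oplus\C^m$ and $\bar\psi_i$ on the other one. Then
\begin{equation}\label{grass}
\int d\bar\psi\,d\psi\;\exp\Big[\sum_i\bar\psi_i^TZ\psi_i-\sum_{i,j}J_{ij}\bar\psi_i^T\psi_j\Big]
=(\det Z_2)^\nu\prod_{a=1}^mD(z_a).
\end{equation}
In the elliptic case $Z$ is any matrix with eigenvalues $z_a$, and the prefactor is absent. In the chiral case $Z$ is any matrix $\left(\begin{smallmatrix}0&Z_2\\Z_1&0\end{smallmatrix}\right)$ with eigenvalues $\pm z_a$. Our standard choice is $Z=\diag(z_a)$, respectively $Z_1=Z_2=\diag(z_a)$. If $|z_a|<1/N$ in the chiral case, we use instead the entries $Nz_a^2$ in $Z_1$ and $1/N$ in $Z_2$.

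Put $\theta_i=\binom{\psi_i}{\bar\psi_i}$, let $\hat\Pi_p$ project onto the support of $\theta_i$ for $i\in I_p$, and define
\begin{gather*}
Q=\frac1N\sum_i\theta_i\theta_i^T=\begin{pmatrix}B&-G\\G^T&\tilde B\end{pmatrix},\qquad
\omega(X,Y)=\begin{pmatrix}0&Y\\-X&0\end{pmatrix},\\
T(X,Y)=Q\,\omega(X,Y)=\begin{pmatrix}XG&YB\\-X\tilde B&YG^T\end{pmatrix},\qquad
T_1=T(\alpha,\alpha),\quad T_2=T(\beta,-\beta).
\end{gather*}
The entries of $Q$ commute, and $Q^T=-Q$. Under the integral \eqref{grass} the operator $(X\nabla+Y\nabla^T)_{ij}$ is multiplication by $\theta_i^T\omega(X,Y)\theta_j/N$. Hence
\begin{equation}\label{dict}
m_w\quad\text{acts as}\quad-\tr(\hat\Pi_pT_{s_1}\cdots T_{s_n}).
\end{equation}
Moreover, a product of entries of words acts as zero if some index occurs more than $2m$ times as an endpoint.

\subsection{A bound on all derivatives}

\begin{lemma}\label{deriv}
There is $C=C(k,\nu)$ such that every partial derivative $\partial^{\mathbf n}$ of order $n$ in the coordinates satisfies
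$\|\partial^{\mathbf n}\Psi\|\le(C/\sqrt N)^n\|\Psi\|$, for all $n$, $N$, $\tau$ and $z\in\C^k$.
\end{lemma}

\begin{proof}
Let $V$ be the span of all derivatives of $\Psi$. Each $f\in V$ has degree at most $2k$ in the coordinates carrying a given index $i$. Its Hermite expansion gives $\sum_l\|(\nabla_s)_{li}f\|^2\le C\|f\|^2/N$. By Cauchy--Schwarz, $\nabla_s$ has norm at most $C$ on $\C^I\otimes V$. Therefore
\begin{equation}\label{free}
\sum_l\|w_{li}f\|^2\le C^{|w|}N^{-1}\|f\|^2,\qquad\sum_{l,i}\|w_{li}f\|^2\le C^{|w|}\|f\|^2 .
\end{equation}

\emph{Step 1: $m_w$ has norm at most $C^{|w|}$ on $V$.}
Let $n=|w|$. We may assume $n\le k|I|$, since otherwise $m_w=0$ on $V$. Write $m_w=F(\partial)$. Normal ordering gives the identity \cite{NS}
\[
\|m_w^*f\|^2=\sum_{\mathbf n}\|F^{(\mathbf n)}(\partial)f\|^2/\mathbf n!\,,
\]
where the adjoint is taken in $L^2(\E)$. The sum over $\mathbf n\ne0$ is at most the mean of $\sum_e\|(\partial_eF)(\partial+\eta)f\|^2$, where $\eta$ is a standard complex Gaussian vector and $e$ runs over the coordinates.

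Each $\partial_eF$ is $N^{-1/2}$ times a bounded combination of at most $2n$ entries of products of $n-1$ letters. The shift by $\eta$ adds to each letter a Gaussian matrix whose norm has $2n$-th moment at most $C^n$, because $n\le CN$. A Hilbert--Schmidt norm is at most $|I|^{1/2}$ times the operator norm, so
\[
\|m_w^*f\|^2\le\|m_wf\|^2+C^n\|f\|^2\qquad(f\in V).
\]
Take a unit vector $f$ at which $\|m_w\|$ is attained, and let $a_j=\|m_w^jf\|^2$. Then $a_{j+1}^2\le a_j(a_{j+2}+C^na_{j+1})$, so $a_{j+1}/a_j$ drops by at most $C^n$ in each step. With $M=2^{4k}$ we obtain
\begin{equation}\label{power}
\|m_w^M\|\ge2^{-M/2}\|m_w\|^M\qquad\text{if }\|m_w\|^2\ge2MC^n .
\end{equation}

By \eqref{dict} with $m=k$, the operators $-m_{w^j}$ obey all identities of the power sums of $4k$ variables $t_l$. The polynomial $\prod(X-\sum_l\pm t_l)$, taken over all signs, is monic of degree $M$ and vanishes at $X=\sum t_l$. Its coefficients are homogeneous and symmetric in the $t_l^2$. So $\|m_w^M\|\le C\sum_{j\ge1}\|m_w\|^{M-j}\varrho^j$, where $\varrho=\max_{l\le4k}\|m_{w^{2l}}\|^{1/2l}$. Under the condition in \eqref{power} this gives $\varrho\ge c\|m_w\|$, with $c\le1$.

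Suppose now that $c^2\|m_w\|\ge C_0^{|w|}$ for a large constant $C_0$. Then the same inequality holds for some $w^{2l}$, and hence for arbitrarily long words. This is impossible, since long words vanish on $V$.

\emph{Step 2: fixed indices.}
Let $\mathcal O$ be a product of $q$ entries of words, of total length $n$, with all endpoints in $I'\subset I$. We show by induction on $I'$ that
\[
\|\mathcal O\Psi\|\le C_1^nN^{-q}M(I')\|\Psi\|,\qquad M(\emptyset)=1,
\]
where $C_1$ covers the constants of \eqref{free} and Step 1.

Pick $j\in I'\cap I_p$ and put $R=\{j\}\cup(I_p\setminus I')$. We may assume that $j$ occurs $h\le2k$ times as an endpoint. By invariance, $\|\mathcal O\Psi\|$ is unchanged if the basis vector $e_j$ is replaced at these endpoints by any unit vector of $\mathbb R^R$. Insert a standard Gaussian vector of $\mathbb R^R$ and expand in Wick products. This bounds $\|\mathcal O\Psi\|$ by $C|R|^{-h/2}$ times a bounded number of terms. In each term some number $v$ of pairs of endpoints is contracted over $R$, and the $\ell^2$ norm is taken over the remaining, free, endpoints.

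Write each contraction as a sum over $I_p$ minus a sum over $I_p\setminus R$. Suppose that $v'$ contractions are of the first kind. Each of them joins two words or closes one into a trace. The others produce at most $(CN)^{v-v'}$ terms with endpoints in $I'\setminus\{j\}$. Let $q_l$ be the number of resulting open words with $l$ free ends, so that
\[
q_0+q_1+q_2=q-v',\qquad h=2v+q_1+2q_2 .
\]
Apply the induction hypothesis to the $q_0$ words, Step 1 to the traces and \eqref{free} to the rest. The total length is unchanged. The power of $N$ is $-h/2+v-v'-q_0-q_1/2=-q$. So we can take $M(I')=C(N/|R|)^kM(I'\setminus\{j\})$. Since $N(N-1)\cdots(N-r+1)\ge(N/e)^r$, we get $M(I')\le C^{|I'|}$. The lemma is the case $q=n$, where $|I'|\le2n$.
\end{proof}

By the Leibniz rule,
\begin{equation}\label{deriv2}
\E\big|\partial^{\mathbf n}|\Psi|^2\big|\le(C/\sqrt N)^n\|\Psi\|^2 .
\end{equation}

\subsection{Proof of theorem \ref{main} from theorem \ref{gauss}}

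Call each independent pair of entries an edge, and each random diagonal entry a loop. For an edge or loop $e$ let $1+\mathcal K_e$ be the ratio of its formal moment generating function to the Gaussian one, evaluated at the derivatives in its variables. Then
\begin{equation}\label{expand}
\E_*|\Psi|^2=\E\prod_e(1+\mathcal K_e)|\Psi|^2 .
\end{equation}
Only monomials of degree at most $2k$ in each of $\partial_x,\partial_y,\partial_\xi$ act. Under (M1) or (M2), $\mathcal K_e$ therefore acts as a polynomial with bounded coefficients in the derivatives of lemma \ref{deriv}. For an edge it starts at order three, and its part of order four is $\sum\kappa_{pq}\partial_x^p\partial_y^q/p!q!$. For a loop it starts with $\delta\,\partial_\xi^2/2$.

Consider a monomial in \eqref{expand} of total order $n$ that involves $r$ indices, so that $n\le4kr$. Conjugation by diagonal sign matrices shows that its average vanishes unless the orders of the edges at each index have an even sum. Counting loops twice, each index then carries order at least four. Hence $n\ge2r$. Equality holds only for disjoint edges of order four and loops of order two.

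There are at most $n/3$ edges, so there are at most $C^r(N/r)^rr^{n/3}$ such monomials. By \eqref{deriv2} their total contribution, divided by $\|\Psi\|^2$, is at most
\[
C^r(r/N)^{n/2-r}\,r^{-n/6}.
\]
As $r\le|I|$, this is at most $C^rr^{-r/3}$, with a further factor $N^{-1/2}$ if $n>2r$. So only the terms with $n=2r$ survive, and we may take their limits one at a time.

The number of ways to place $e$ disjoint edges and $l$ loops is asymptotic to $(\chi N^2/2)^eN^l/e!\,l!$. The corresponding derivative is $N^{-2e-l}$ times a derivative of \eqref{shift} at $P=0$. Under (M2) we differentiate in $P_1,P_2$. Both sides of \eqref{shift} are polynomials of bounded degree, so the derivatives converge too. The right side is multiplicative over disjoint blocks of $P$. On the blocks $\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$ and $(X)$ it equals the two products in \eqref{Phi}. Summing over $e$ and $l$ gives $e^\Phi$. \qed

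\medskip
For two polynomials with arbitrary arguments, no index can carry order more than four. Only disjoint edges and loops occur, and each of them deletes its rows and columns. The exact non-Gaussian versions of \eqref{APS1} and \eqref{APS2} are therefore
\[
\sum_{2e+l\le N}\frac{N!\,\kappa_{22}^e\,\delta^l}{2^ee!\,l!\,(N-2e-l)!}\,\cF_{N-2e-l},
\qquad
\sum_{e\le N}e!\binom Ne\binom{N+\nu}e\kappa_{22}^e\,\cF^{ch}_{N-e}.
\]
For $\tau=1$ such identities go back to \cite{GK,Kos}.

\subsection{Reduction of theorem \ref{gauss} to traces}

Let $\cA$ be the polynomial algebra in the symbols $m_w$, and put $L_N(f)=\E[f|\Psi|^2]/\|\Psi\|^2$, where $f$ acts as a differential operator. By \eqref{deriv2}, $L_N(f)$ is bounded for each $f\in\cA$. Let $\Sigma$ be the multiset of all $z_a$ and $\bar z_a$, together with their negatives in the chiral case. For $z\in\Sigma$ put
\[
t(X,Y)=\begin{pmatrix}Xg&Y\rho\\-X&Y\bar g\end{pmatrix},\qquad t_1=t(\alpha,\alpha),\quad t_2=t(\beta,-\beta).
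\]

\begin{proposition}\label{traces}
For each $f\in\cA$ we have $L_N(f)-f(m^0)\to0$, uniformly in $\tau$ and $|z_a|\le K$, where
\[
m^0_w=-\frac1\chi\sum_{z\in\Sigma}\tr(t_{s_1}\cdots t_{s_n}).
\]
\end{proposition}

This implies theorem \ref{gauss}. The left side of \eqref{shift} is obtained by applying the operator $\exp(N\sum P_{ij}\nabla_{ij})$, and we may average $P$ over $\prod_pO(I_p)$. By the Weingarten formula \cite{CS}, the moments of $\sqrt N$ times a Haar orthogonal matrix are sums over two pairings $\pi,\pi'$, of row and column indices, with weights $\delta_{\pi\pi'}+O(1/N)$. The leading terms are those of a Gaussian matrix. So, coefficient by coefficient and up to $O(1/N)$, the left side of \eqref{shift} is
\[
L_N\Big(\exp\sum_w\frac{m_w}{2|w|}\Tr(\Pi_pP_{s_1}\cdots P_{s_n})\Big).
\]
At $m=m^0$ the exponential is $\prod_{z\in\Sigma}\det(1-t(P,P^T))^{1/2\chi}$. Write
$t(P,P^T)=\left(\begin{smallmatrix}g&\rho\\-1&\bar g\end{smallmatrix}\right)\diag(P,P^T)$.
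Transposing and exchanging the two blocks shows that the determinant is the same at $z$ and $\bar z$. In the chiral case it is also the same at $-z$. This gives \eqref{shift}.

By compactness it suffices to prove proposition \ref{traces} along sequences on which $\tau$ converges and $z_a\to\zeta_a$. We pass to subsequences without comment, and assume $L_N\to L$ on $\cA$.

\section{Growth, Ward identities and positivity}\label{tools}

\subsection{The size of the Gaussian average}

Let $U$ be the logarithmic potential of the uniform probability measure on the limiting ellipse, or of the semicircle law if $\tau\to1$. Outside $\cE$ it is the potential of the semicircle law of variance $\tau$. On $\cE$,
\[
2U(z)=\frac{(\re z)^2}{1+\tau}+\frac{(\im z)^2}{1-\tau}-1 ,
\]
without the second term if $\tau=1$. If $\tau<1$ then $U\in C^1(\C)$ and $2\partial_zU=g$.

\begin{lemma}\label{size}
For each $p\ge1$, $N^{-1}\log\|\Psi_z\|_{L^p}\to\chi\sum_aU(z_a)$ locally uniformly in $z$.
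\end{lemma}

\begin{proof}
By the inequalities of H\"older and Jensen it suffices to show, for $z\to\zeta$ and all $p$, that
\[
\log\|D(z)\|_{L^p}\le\chi NU(\zeta)+o(N),\qquad\E\log|D(z)|\ge\chi NU(\zeta)-o(N).
\]

For the first bound we may assume $|z|\ge1/N$, by the maximum principle. We dominate $\log|\det(z-J)|$ by $\frac12\Tr\log(|z-J|^2+\eta^2)$. This is $C/\eta$-Lipschitz in the coordinates, so by Gaussian concentration only its mean matters. In both ensembles the $*$-moments of $J$ converge to those of an elliptic element, since the leading Wick terms are indexed by trees, which are bipartite. The Brown measure of this element has potential $U$ \cite{BL}. Letting $N\to\infty$ and then $\eta\to0$ gives the bound.

Next keep a single term $l=j\sim sN$ in \eqref{APS1} or \eqref{APS2}. This gives
\[
\E|D(z)|^2\ge(N!\,N^{j-N}/j!)^\chi\,|\pi_j(z)|^2,
\]
where $\pi_j$ is a rescaled monic Hermite or Laguerre polynomial of degree $\chi j$ in $z$. Its zeros follow the semicircle law of variance $s\tau$, without outliers. If $\zeta/\sqrt s\notin\cE$, the logarithm of the right side is $\chi N\big(s-1+2sU(\zeta/\sqrt s)\big)+o(N)$. Take $s=1$ if $\zeta\notin\cE$, and $j=0$ if $\zeta=0$. Otherwise let $\zeta/\sqrt s$ approach $\cE$. In each case $\E|D|^2\ge e^{2\chi NU(\zeta)-o(N)}$.

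With the upper bound for $p=4$, the Paley--Zygmund inequality shows that the event $\log|D|\ge\chi NU(\zeta)-o(N)$ has probability $e^{-o(N)}$. Finally, $|D|^2$ has degree at most four in the coordinates of one index. A nonnegative polynomial $F$ of this degree in Gaussian variables obeys $\mathbb P(F\le\eps\E F)\le C\eps^{1/4}$, in any dimension \cite{CW}. So when the indices are revealed one by one, the martingale increments of $\log|D|$ have a bounded conditional exponential moment. Thus $|\log|D|-\E\log|D||>\eps N$ has exponentially small probability, and the second bound follows.
\end{proof}

\begin{lemma}\label{growth}
If $\beta>0$, then $\|\Psi_{z+y/N}\|\le C\beta^{-C}e^{C|y|}\|\Psi_z\|$ for all $z,y\in\C^k$.
\end{lemma}

\begin{proof}
Let $M(r)$ be the maximum of $\|\Psi_{z+y/N}\|$ over $|y_a|\le r$. Put $\Gamma=(z_a-J)^{-1}$ and $u=Nz_a$. For $i\in I_1$ and $j\in I_\chi$, adding $X$ to $J_{ij}$ and $Y$ to $J_{ji}$ multiplies $D(z_a)$ by
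\[
q_a(X,Y)=1-X\Gamma_{ji}-Y\Gamma_{ij}-XY(\Gamma_{ii}\Gamma_{jj}-\Gamma_{ij}\Gamma_{ji}).
\]
For polynomials of bounded degree, the product of their coefficient norms is at most $C$ times the norm of their product. Each $q_a$ has constant term $1$. So by lemma \ref{deriv}, multiplying $\Psi$ by a coefficient of $q_a(X,X)$ increases its norm by a factor at most $C$. For a coefficient of $q_a(X,Y)$ the factor is at most $C\beta^{-2k}$.

The sum of $\Gamma_{ii}\Gamma_{jj}-\Gamma_{ij}\Gamma_{ji}$ over $i,j$ is $D''/D$ in the elliptic case, and it is $(D''+(2\nu+1)D'/z_a)/4D$ in the chiral case. The first bound therefore gives
$\|\partial_u^2\Psi\|\le C(\|\Psi\|+\|\partial_u\Psi\|)$ for $|u|\ge1$. Apply Gronwall's inequality, Cauchy's estimate and, for $|u|<1$, the maximum principle, one variable at a time. This gives
\begin{equation}\label{coarse}
M(r)\le Ce^{Cr}M(2).
\end{equation}

Let $\tilde\E$ be the average with density $|\Psi|^2/\|\Psi\|^2$, and let $\Lambda=C\beta^{-2k}$. The second bound gives $\tilde\E|\Gamma_{ii}\Gamma_{jj}|\le C\beta^{-4k}$. In the elliptic case, summation yields $\tilde\E|\partial_u\log D|^2\le\Lambda^2$, and so $M(1/\Lambda)\le C\|\Psi\|$.

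In the chiral case it yields $\tilde\E|H(H+\nu)|\le\Lambda^2|u|^2$ for $H=\frac12u\,\partial_u\log D$. Hence $\tilde\E\re H\le\Lambda|u|$ and $\tilde\E|H|\le\nu+\Lambda|u|$. So the outward radial derivative of $\log\|\Psi\|$ is at most $2\Lambda$, and its gradient is at most $2\Lambda+2\nu/|u|$. If $|u|\ge2/\Lambda$ we use the gradient bound. Otherwise we move radially to the circle of radius $3/\Lambda$, go around it, and use the maximum principle. Again $M(1/\Lambda)\le C\|\Psi\|$.

The function $\log M$ is convex in $\log r$, and $M(4)\le CM(2)$ by \eqref{coarse}. Therefore $M(2)\le(2\Lambda)^CM(1/\Lambda)$, and the lemma follows from \eqref{coarse}.
\end{proof}

\subsection{Ward identities}

From now on $m=2k$ and $z_{k+a}=\bar z_a$, so that $Z$ has spectrum $\Sigma$. Put $T_0=T(1,1)\diag(Z,Z^T)$. Averaging \eqref{grass} over $J$ produces the weight
\[
\exp N\tr\Big[ZG-\frac\tau2G^2+\frac12B\tilde B\Big]=\exp N\tr\Big[\frac12T_0-\frac14(T_1^2-T_2^2)\Big].
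\]
Let $\langle\cdot\rangle$ be the normalised Grassmann integral with this weight. By \eqref{dict} it extends $L_N$. For a matrix $\eps$ commuting with the $\hat\Pi_p$, the variation $\delta_\eps\theta_i=\eps\theta_i$ has $\delta_\eps Q=\eps Q+Q\eps^T$. It gives, for every polynomial $h$ in $Q$,
\begin{equation}\label{ward}
\big\langle h\tr\eps(T_0-1-T_1^2+T_2^2)\big\rangle=\frac1N\big\langle\nu h\tr(\eps\hat\Pi_2)-\delta_\eps h\big\rangle .
\end{equation}
We abbreviate this as $T_0\simeq1+T_1^2-T_2^2$. Its blocks and their transposes give
\begin{equation}\label{rules}
GZ\simeq ZG,\qquad B\tilde B\simeq R,\qquad BG^T\simeq G^\vee B,\qquad BZ^T\simeq Z^\vee B,
\end{equation}
where
\[
R=1-GZ+\tau G^2,\qquad G^\vee=Z-\tau G,\qquad Z^\vee=(1-\tau^2)G+\tau Z .
\]

Let $\cT$ be the algebra generated by traces of products of $G$, $Z$ and factors $Bv\tilde B$, with $v$ a product of $G^T$ and $Z^T$. In the chiral case the projections onto the two summands of $\C^d$ may be inserted. The degree counts all letters except projections. Apply \eqref{ward} with $\eps$ a matrix unit and $h$ an entry of a product times an element of $\cT$, and sum over the entries. Then $\delta_\eps$ only splits, joins and partly transposes traces. So a rule \eqref{rules} may be used inside any element of $\cT$, at the cost of $1/N$ times an element of lower degree with bounded coefficients.

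The same holds for the rule $T_0\simeq1+T_1^2-T_2^2$ within the subalgebra of traces in $T_0,T_1,T_2,\hat\Pi_p$. The reason is that each $T_s$ is $Q$ times a constant symmetric or antisymmetric matrix, so this subalgebra is closed under the operations just described.

We can move each $B$ to the right until it meets a $\tilde B$. By induction on the degree, every $\langle f\rangle$ with $f\in\cT$ is then exactly the average of a polynomial in $G$ with bounded coefficients. Such averages are generated by
\begin{equation}\label{source}
\langle e^{\tr YG}\rangle=\det\big(1+(NZ_2)^{-1}Y_2\big)^\nu\;\|\Psi\|^{-2}\;\E\prod_{a=1}^{2k}D(z_a+y_a/N).
\end{equation}
Here $Y$ has the block form of $Z$, and the $z_a+y_a/N$ come from the eigenvalues of $Z+Y/N$. As $Z$ is within $C/N$ of a normal matrix, they can be labelled so that $|y|\le C(1+\|Y\|)$. Lemma \ref{growth} and Cauchy's estimates give
\begin{equation}\label{apriori}
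|\langle f\rangle|\le C_f\,\beta^{-C}
\end{equation}
for $f\in\cT$ and for polynomials $f$ in the entries of $G$. The exponent does not depend on $f$.

\subsection{Positivity}

The Ward identities leave some unwanted solutions. They are removed by the next lemma, which rests on the divergence of $\sum1/n$, as in arguments of Mermin--Wagner type. Let $\cB$ be the quotient of $\cA$ by the ideal $\{f:L(fh)=0\text{ for all }h\}$. A character is a unital homomorphism to $\C$.

\begin{lemma}\label{pos}
Suppose that $\cB$ is finite dimensional. Suppose also that every linear form $\ell$ on $\cB$ with $\ell(1)=0$ and $\sum_w|\ell(m_w)|^2/|w|<\infty$ vanishes on all $m_w$. Then $L$ is a convex combination of characters of $\cB$ that are real on all $m_w$.
\end{lemma}

\begin{proof}
Let $Y_w=m_w^*1$. This is a real random variable, a Wick ordered trace in $S/\sqrt N$ and $A/\sqrt N$. Expand a product of such variables into partial pairings, multiply by $|\Psi|^2$ and average. Unpaired letters become derivatives of $|\Psi|^2$.

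Consider a connected component with $v\ge2$ traces and $e$ paired edges. Let it have $f$ faces without unpaired letters and $f'$ faces with them. Each unpaired letter gives one index sum, a factor $N^{-1/2}$ from its normalisation and a factor $N^{-1/2}$ from \eqref{deriv2}. So the component has order $N^{f-e}\le N^{2-v-f'}$, by Euler's formula. Only unpaired traces and completely paired planar couples survive. Hence, for every polynomial $F$,
\begin{equation}\label{clt}
\|\Psi\|^{-2}\,\E\big[F(Y)|\Psi|^2\big]\to\E_\eta L\big(F(m+\eta)\big),
\end{equation}
where $(\eta_w)$ is a centred real Gaussian family. Two traces have planar pairings only if they have the same length $n$, and there are then at most $2n$ alignments. Each alignment determines one word from the other. So $\operatorname{Var}\sum c_w\eta_w\le C\sum|w|c_w^2$.

By the hypothesis and the Hahn--Banach theorem, each $m_{w'}$ is a limit in $\cB$ of finite sums $c_0+\sum c_wm_w$ with $\sum|w||c_w|^2\to0$. Since $L$ is real, the coefficients can be taken real. Apply \eqref{clt} to the squared modulus of a polynomial in these sums. In the limit we get $L(f\bar f)\ge0$ for all $f\in\cB$. Thus $L(f\bar h)$ is a scalar product on $\cB$, for which the $m_w$ are commuting self-adjoint operators. The spectral theorem completes the proof.
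\end{proof}

We will check the hypothesis using an elementary fact. If $a_n=\sum_jp_j(n)t_j^n$, with polynomials $p_j$ and distinct $t_j$ of modulus one, then $\sum|a_n|^2/n<\infty$ forces all $p_j=0$.

\section{Characteristic polynomials at strong asymmetry}\label{strong}

Here we prove proposition \ref{traces} when the limit of $\tau$, again called $\tau$, is less than $1$. By \eqref{apriori} we may assume that $\langle\cdot\rangle$ converges on $\cT$ and on polynomials in $G$. We call the limit $L$, and form the quotient $\cB'$ of $\cT$ in the same way as $\cB$.

Let the normal matrix $Z_\infty=\lim Z$ have distinct eigenvalues $\zeta_c$, with projections $E_c$ and multiplicities $d_c$. Put $g_c=g(\zeta_c)$ and $q(z)=\prod_c(z-\zeta_c)$. For a polynomial $f(u,z)$ let $\mu(f)\in\cB'$ be the class of $\tr f(G,Z)$. This is well defined by \eqref{rules}. In the chiral case, inserting the projection onto one summand halves it, by cyclicity and $GZ\simeq ZG$. So the $\mu(f)$ generate $\cB'$.

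The map $(u,z)\mapsto(u^\vee,z^\vee)=(z-\tau u,(1-\tau^2)u+\tau z)$ is an involution that fixes $R=1-uu^\vee$. Transposition gives $\tr(fB\tilde B)=\tr(Bf^T\tilde B)$. Applying \eqref{rules} to both sides, and using $q(Z)\to0$, we find
\begin{equation}\label{sym}
\mu(Rf)=\mu(Rf^\vee),\qquad\mu(q(z)f)=0 .
\end{equation}
It follows that $\mu(R\,q(z^\vee)f)=0$. Thus, in $\cB'$ and for all $n\ge0$,
\begin{equation}\label{rec}
\tr\big(E_c\,\varphi_c(G)G^n\big)=0,\qquad
\varphi_c(u)=(1-\zeta_cu+\tau u^2)\,q\big((1-\tau^2)u+\tau\zeta_c\big).
\end{equation}
The polynomial $\varphi_c$ is nonzero, and $g_c$ is one of its roots. We first exclude the others.

\emph{Step 1: subexponential growth.}
Let $h_N(y)=e^{-\chi\sum_{a\le k}g(\zeta_a)y_a}\,\Psi_{z+y/N}$. We claim that for every small $\la>0$ and all large $N$,
\begin{equation}\label{subexp}
\|h_N(y)\|\le C_\la e^{\la|y|}\|\Psi_z\|\qquad(|y|\le r_\la N).
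\end{equation}
By lemma \ref{size} and $U\in C^1$, there is $r_\la>0$ such that $\log(\|h_N(y)\|/\|\Psi_z\|)\le\la|y|/2+o(N)$ on this ball. So a maximiser $y_N$ of $\|h_N(y)\|e^{-\la|y|}$ on the ball is $o(N)$. If $y_N$ is bounded, lemma \ref{growth} gives \eqref{subexp}.

Suppose instead that $|y_N|\to\infty$ and $\bar y_N/|y_N|\to v$ along a subsequence. Put $z'=z+y_N/N$ and $\ga_a=g(\zeta_a)+\la v_a/\chi$. By maximality, the $L^2$-valued entire functions
\[
y\mapsto e^{-\chi\sum\ga_ay_a}\,\Psi_{z'+y/N}/\|\Psi_{z'}\|
\]
have norm at most $1+o(1)$ on every ball. By Cauchy's estimate they are asymptotically constant. This stays true if we shift $Nz'$ by a generic vector whose length tends to infinity slowly enough. After this shift, the eigenvalues of the matrix $Z$ belonging to $z'$ have mutual distances much larger than $1/N$.

First order perturbation theory in \eqref{source} now gives $\langle e^{\tr YG}\rangle\to e^{\tr YG_0}$ at $z'$. Here $G_0$ is diagonalisable, commutes with $Z_\infty$, and has the pairs $(\ga_a,\zeta_a)$ among its joint eigenvalues with $Z_\infty$. Since $z'\to\zeta$, equation \eqref{rec} holds for this limit too. So $\varphi_c(\ga_a)=0$ whenever $\zeta_a=\zeta_c$. But $0<|\ga_a-g(\zeta_a)|\le\la$ for some $a$. For small $\la$ this is a contradiction, and \eqref{subexp} is proved.

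\emph{Step 2: the support of $\mu$.}
Let $Y$ in \eqref{source} commute with $Z_\infty$. The matrix $Z$ also commutes with the $E_c$, so taking traces in each block gives $\chi\sum_{a\le2k}g(\zeta_a)y_a=\tr Yg(Z_\infty)$. By \eqref{subexp},
\[
\big|L\big(e^{\tr Y(G-g(Z_\infty))}\big)\big|\le C_\la e^{C\la\|Y\|}\qquad\text{for every small }\la>0 .
\]
By \eqref{rules}, each $h\in\cT$ may be replaced by a polynomial in the blocks $E_cGE_c$. Cauchy's estimates then show that $L(h\tr E_c(G-g_c)^n)$ decays faster than any exponential in $n$. By \eqref{rec} this sequence obeys a linear recurrence. It therefore vanishes as soon as $n$ reaches the multiplicity of the root $g_c$ of $\varphi_c$. So $\mu=\sum_c\mu_c$, where $\mu_c$ is a finite combination of $u$-derivatives at the point $(g_c,\zeta_c)$.

If $\zeta_c$ is interior to $\cE$, then $R\ne0$ and $z^\vee=\bar\zeta_c$ at this point, so the root is simple. If $\zeta_c\notin\cE$, then $|u^\vee|=1/|g_c|>1$, so the image of this point under the involution is not in the support. By \eqref{sym}, $\mu_c(Rf)=0$ for all $f$, and $\partial_uR=\tau g_c-1/g_c\ne0$. In both cases $\mu_c$ contains no derivative. If $\zeta_c\in\partial\cE$, the root is double. Altogether,
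\begin{equation}\label{mu}
\mu(f)=\sum_cd_cf(g_c,\zeta_c)+\sum_{\zeta_c\in\partial\cE}\eps_c\,\partial_uf(g_c,\zeta_c),\qquad\eps_c=\tr E_c(G-g_c).
\end{equation}
The higher power sums of the block $E_c(G-g_c)E_c$ vanish, so $\eps_c$ is nilpotent by Newton's identities. Thus $\cB'$ is finite dimensional, and its only character sends every $\eps_c$ to $0$.

\emph{Step 3: the edge.}
Multiplying out the blocks and using \eqref{rules} gives
\begin{equation}\label{two}
\tr\prod_{l=1}^nT(X_l,Y_l)=\mu\bigg(\tr\prod_{l=1}^n\begin{pmatrix}X_lu&Y_lR\\-X_l&Y_lu^\vee\end{pmatrix}
+\big(u^n-(u^\vee)^n\big)\prod_{l=1}^nY_l\bigg).
\end{equation}
The last term corrects for the product that stays in the second block.

Apply this to $p_n=\Tr(\alpha\nabla_1+\beta\nabla_2)^n$, which acts as $-\tr T(1,\tau)^n$. The $2\times2$ matrix then has trace $z^\vee$ and determinant $\tau$. At an edge point its eigenvalues are $g_c$ and $\tau/g_c$. For a linear form $\ell$ on $\cB'$ with $\ell(1)=0$, equation \eqref{mu} gives
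\[
\ell(p_n)=-\sum_{\zeta_c\in\partial\cE}\ell(\eps_c)\Big(\frac{1-\tau^2}{g_c-\tau/g_c}\,n\,g_c^n+O(n\tau^n)\Big).
\]
These $g_c$ are distinct and of modulus one. So $\sum|\ell(p_n)|^2/n<\infty$ forces all $\ell(\eps_c)=0$. In particular the $\eps_c$ lie in the span of $1$ and the $p_n$, so $\cB=\cB'$. Also $|\ell(p_n)|^2\le\chi\sum_{|w|=n}|\ell(m_w)|^2$, and each $m_w$ is affine in the $\eps_c$. Hence lemma \ref{pos} applies, and $L$ is the unique character.

At $(g_c,\zeta_c)$ we have either $u^\vee=\bar g_c$ or $R=0$. In both cases the argument of $\mu$ in \eqref{two} equals $\tr\prod t(X_l,Y_l)+(g_c^n-\bar g_c^n)\prod Y_l$. The last terms cancel between conjugate points. So the character sends $m_w$ to $\lim m_w^0$, as claimed.

\section{Characteristic polynomials at weak asymmetry}\label{weak}

It remains to treat $\tau\to1$, at an arbitrary rate. Let $\Sigma_\infty=\lim\Sigma$. At a point of $\Sigma$ tending to $\zeta$ we have $t_2\to0$. The eigenvalues of $t_1$ tend to $t$ and $\bar t$, where $t+1/t=\zeta$ and $|t|\le1$. This describes the limit of $m^0$.

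\emph{Step 1: two consequences of the Ward identities.}
A monomial of $\cA$ with $j$ letters $\nabla_2$ has $|L_N|=O(\beta^{j-C})$ by \eqref{apriori}, and it vanishes if $\beta=0$ and $j\ge1$. Therefore $m_w$ is nilpotent in $\cB$ whenever $w$ contains $\nabla_2$.

The definition of $T_0$ gives the identity
\[
\alpha^{2d}\det(T_0-XT_1)=\det T_1\prod_{z\in\Sigma}(z-\alpha X)^2
\]
between polynomials in traces. We eliminate $T_0$ by \eqref{ward}. Traces in $T_1,T_2,\hat\Pi_p$ have bounded averages by \eqref{deriv2}. By induction on the degree, the error is $O(1/N)$. So in $\cB[X]$,
\[
\det(1+T_1^2-T_2^2-XT_1)=\det T_1\prod_{\zeta\in\Sigma_\infty}(\zeta-X)^2 .
\]
A character of $\cB$ kills all traces containing $T_2$. It sends $\tr T_1^n$ to the power sums of $2d$ numbers $\sigma_j$, and
$\prod_j(1+\sigma_j^2-X\sigma_j)=\prod_j\sigma_j\prod_\zeta(\zeta-X)^2$. The left side is not the zero polynomial, so no $\sigma_j$ vanishes. Hence
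\begin{equation}\label{jouk}
\{\sigma_j+1/\sigma_j\}\ \text{ is the multiset }\Sigma_\infty\text{ taken twice.}
\end{equation}
In the chiral case inserting $\hat\Pi_p$ halves $\tr T_1^n$. So $\cB$ has finitely many characters. It is finitely generated, as is any algebra of traces of finitely many matrices of fixed size \cite{Pro}. It is therefore finite dimensional.

\emph{Step 2: arguments outside the spectrum.}
Write $\Psi=\Psi_{\rm in}\Psi_{\rm out}$, where $\Psi_{\rm out}$ contains the factors with $\zeta_a\notin[-2,2]$. Let $\Omega$ be the event that all entries of $(z_a-J)^{-1}-g(\zeta_a)$ are at most $\eps$ in modulus, for these $a$. Its complement has exponentially small probability. This follows from $\beta\to0$ and standard concentration for the norms of $S$ and $A$, for the spectral measure of $S$, and on the orthogonal group \cite{AGZ}.

A derivative of $\Psi$ of fixed order has $L^4$ norm at most $C\|\Psi\|_{L^4}$, because $\Psi$ has bounded degree in each coordinate. Lemma \ref{size} gives $\|\Psi\|_{L^4}=e^{o(N)}\|\Psi\|$. So $\Omega^c$ contributes $o(1)$ to each $L_N(f)$, also when $\eps\to0$ slowly.

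On $\Omega$, for $P$ supported on finitely many indices,
\begin{equation}\label{out}
|\Psi_{\rm out}(J+P)|^2=|\Psi_{\rm out}(J)|^2\Big(\prod_{\rm out}|\det(1-g(\zeta_a)P)|^2+O(\eps)\Big)
\end{equation}
coefficient by coefficient. The bracket has constant term $1$, so it can be inverted as a power series. Hence the bound \eqref{deriv2}, at each fixed order, also holds for $1_\Omega|\Psi_{\rm out}|^2\partial^{\mathbf n}|\Psi_{\rm in}|^2$. We may therefore define
\[
L_{\rm in}(f)=\lim\|\Psi\|^{-2}\,\E\big[1_\Omega|\Psi_{\rm out}|^2f|\Psi_{\rm in}|^2\big].
\]

In a product of traces only the terms with distinct indices contribute to the limit. Apply the Leibniz rule to them. By \eqref{out}, the derivatives that fall on $|\Psi_{\rm out}|^2$ contribute only if they make up complete traces. Each such trace gives the number $m_w^{\rm out}$, the part of $\lim m^0_w$ due to the outer points. So
\[
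L(f(m))=L_{\rm in}(f(m+m^{\rm out})).
\]
Now apply \eqref{dict} to $|\Psi_{\rm in}|^2$ alone. It shows that in $\cB$ the elements $m^{\rm out}_w-m_w$ obey the identities of traces of matrices $T_1^{\rm in},T_2^{\rm in}$. Their size is twice the number of points of $\Sigma_\infty$ in $[-2,2]$.

Under any character, the $\sigma_j$ thus consist of the outer values $g(\zeta)$, each twice, and the eigenvalues of $T_1^{\rm in}$. The former account for all outer points in \eqref{jouk}. The latter therefore satisfy $\sigma+1/\sigma\in[-2,2]$, and have modulus one.

\emph{Step 3: arguments in the spectrum.}
Let $\ell$ be a linear form on $\cB$ with $\ell(1)=0$, and fix a word $w$. The Cayley--Hamilton theorem for $T_1^{\rm in}$ gives a recurrence in $n\ge0$ for the inner parts of $\Tr(w\nabla_1^n)$, with coefficients in $\cB$. By Step 2 its companion operator has only eigenvalues of modulus one. So $\ell(\Tr w\nabla_1^n)=\sum_jp_j(n)t_j^n$ for all $n\ge0$, with $|t_j|=1$. If $\ell$ satisfies the summability condition of lemma \ref{pos}, this sequence vanishes, and $\ell(m_w)=0$.

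By lemma \ref{pos}, $L$ is a mixture of real characters. For a real character the multiset $\{\sigma_j\}$ is closed under conjugation. So for each $\zeta\in(-2,2)$ the two solutions of $\sigma+1/\sigma=\zeta$ occur equally often. With \eqref{jouk} and Step 2 this leaves one character, the evaluation at $\lim m^0$. This completes the proof of proposition \ref{traces}, and with it of theorems \ref{gauss} and \ref{main}. \qed

\section{Conclusions}\label{concs}

For the real elliptic ensemble and its chiral counterpart, a change of the entry distribution multiplies all mixed even moments of characteristic polynomials by the factor $e^\Phi$ of \eqref{Phi}, asymptotically and uniformly. The Gaussian moments change their order of magnitude near the real axis, at the edge, at the chiral origin, when arguments merge and when the asymmetry becomes weak. The same formula for the factor holds through all these transitions. Third cumulants and cumulants beyond the fourth do not enter it.

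The proof uses compactness and gives no rate of convergence. It is restricted to fixed $\nu$ and to integer powers of $|D|^2$. The optimal error term, the case of $\nu$ proportional to $N$, and fractional powers are not addressed here.

\begin{thebibliography}{99}
\bibitem{APS} G. Akemann, M.J. Phillips and H.-J. Sommers, Characteristic polynomials in real Ginibre ensembles, J. Phys. A {\bf 42} (2009) 012001, arXiv:0810.1458.
\bibitem{APS2} G. Akemann, M.J. Phillips and H.-J. Sommers, The chiral Gaussian two-matrix ensemble of real asymmetric matrices, J. Phys. A {\bf 43} (2010) 085211, arXiv:0911.1276.
\bibitem{AKP} G. Akemann, M. Kieburg and M.J. Phillips, Skew-orthogonal Laguerre polynomials for chiral real asymmetric random matrices, J. Phys. A {\bf 43} (2010) 375207.
\bibitem{TZ} R. Tribe and O. Zaboronski, Averages of products of characteristic polynomials and the law of real eigenvalues for the real Ginibre ensemble, arXiv:2308.06841.
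\bibitem{SS} A. Serebryakov and N. Simm, Schur function expansion in non-Hermitian ensembles and averages of characteristic polynomials, Ann. Henri Poincar\'e (2025).
\bibitem{Kiv} P. Kivimae, Moments of characteristic polynomials of non-symmetric random matrices, arXiv:2410.07478.
\bibitem{GK} F. G\"otze and H. K\"osters, Commun. Math. Phys. {\bf 285} (2009) 1183.
\bibitem{Kos} H. K\"osters, arXiv:0803.0932; arXiv:0906.2763.
\bibitem{Shch} T. Shcherbina, Commun. Math. Phys. {\bf 308} (2011) 1; Probab. Theory Relat. Fields {\bf 156} (2013) 449.
\bibitem{Af} I. Afanasiev, arXiv:1902.09390; J. Math. Phys. Anal. Geom. {\bf 16} (2020) 91; arXiv:2201.00219.
\bibitem{CL} G. Cipolloni and B. Landon, Gaussian multiplicative chaos for i.i.d. matrices, arXiv:2605.29962.
\bibitem{NS} D.J. Newman and H.S. Shapiro, Bull. Amer. Math. Soc. {\bf 72} (1966) 971.
\bibitem{CS} B. Collins and P. \'Sniady, Commun. Math. Phys. {\bf 264} (2006) 773.
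\bibitem{BL} P. Biane and F. Lehner, Colloq. Math. {\bf 90} (2001) 181.
\bibitem{CW} A. Carbery and J. Wright, Math. Res. Lett. {\bf 8} (2001) 233.
\bibitem{Pro} C. Procesi, Adv. Math. {\bf 19} (1976) 306.
\bibitem{AGZ} G.W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\end{thebibliography}

\end{document}
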